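\documentclass[11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\sect#1{Sec.~\ref{#1}}
\def\eqn#1{eq.~(\ref{#1})}
\def\Eqn#1{Equation~(\ref{#1})}
\def\eqns#1#2{eqs.~(\ref{#1}) and~(\ref{#2})}
\def\ord{{\cal O}}
\def\eps{\epsilon}
\def\T{{\bf T}}
\def\ii{{\rm i}}

\title{Infrared poles in multi-Regge kinematics to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the infrared poles of massless gauge amplitudes in multi-Regge
kinematics at next-to-leading logarithmic accuracy, for any number of loops and
legs and with full color dependence. Such a result was previously available only
for four partons. Starting from the known Reggeon evolution and emission vertices,
we show that all corrections to the dipole formula at this accuracy follow from one
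explicit function of the rapidity intervals and of the $t$-channel Casimir operators.
It does not depend on transverse momenta, helicities or matter content. At four loops
the correction is a sum over sets of four partons. At $\ell$ loops, for every
$\ell \geq 4$, it correlates at least $\ell$ partons, so the multipole expansion of the
soft anomalous dimension does not terminate. We also show that the resummed anomalous
dimension, which is an entire function for four partons, is singular at a finite
physical rapidity for six.
\end{abstract}

\section{The multi-Regge limit of gauge amplitudes}
\label{mrk}

Gauge amplitudes simplify when the produced particles are strongly ordered in
rapidity. Longitudinal integrals reduce to powers of the rapidity intervals, and what
remains is a theory of Reggeized gluons, or Reggeons, in the transverse
plane~\cite{BFKL}. The transverse integrals are infrared divergent. This limit is
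therefore one of the few places where the singularities of non-planar amplitudes can
be followed to arbitrarily high orders.

We consider the process $a + b \to 0 + 1 + \ldots + N$ in a massless gauge theory with
a compact simple group. Partons $a$ and $b$, in any non-trivial representations,
scatter into partons $0$ and $N$, while $1, \ldots, N-1$ are gluons. The rapidity gaps
$Y_r = y_{r-1} - y_r$ are large, and we work at leading power. The transverse momenta
$p_i$ are fixed and generic, meaning that no non-empty proper subset of them sums to
zero. To gap $r = 1, \ldots, N$ we associate
\beq
  q_r = p_0 + \ldots + p_{r-1} \, , \qquad
  \T_{t_r} = \T_a + \T_0 + \ldots + \T_{r-1} \, , \qquad
  x_r = \frac{\alpha_s}{\pi} \, Y_r \, ,
\eeq
where $\T_i$ are the usual color insertion operators and $\alpha_s = \alpha_s(\mu^2)$.
We also define
\beq
  D_r = \T_{t_r}^2 - C_A \, , \qquad X = \sum_{r=1}^N x_r D_r \, , \qquad
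  \T_s = \T_a + \T_b \, .
\label{DX}
\eeq
The operators $D_r$ commute with each other, though not with $\T_s^2$. They annihilate
the Born amplitude $M^{(0)}$, which has a single gluon in each gap.

We work in $4 - 2\eps$ dimensions, with $\eps < 0$, and use the notation
\beq
  \xi_k = {\rm e}^{\eps \gamma_E} \,
  \frac{\Gamma^2(1-\eps) \Gamma(1+\eps)}{\Gamma(1-2\eps)}
  \left( \frac{\mu^2}{k^2} \right)^{\eps} , \qquad
  [dk] = \big( \mu^2 {\rm e}^{\gamma_E} \big)^{\eps} \,
  \frac{d^{2-2\eps} k}{4 \pi^{1-\eps}} \, , \qquad
  v(k,p) = \frac{k}{k^2} + \frac{p}{p^2} \, ,
\eeq
where $k$, $p$ and $v$ are transverse vectors. At Leading Logarithmic (LL) accuracy one
Reggeon crosses each gap, and~\cite{BFKL}
\beq
  M_{\rm LL} \, = \, \exp \bigg[ \frac{C_A}{2\eps} \sum_r x_r \, \xi_{q_r} \bigg]
  \, M^{(0)} \, .
\label{LL}
\eeq
The NLL terms, of relative order $\alpha_s^\ell Y^{\ell-1}$, are of two kinds. The first
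still has one Reggeon in every gap~\cite{FFKR}. It comes from the one-loop vertices and
the two-loop trajectory, and has the form
\beq
  \Big( \alpha_s c_0 + \alpha_s^2 \sum_r c_r Y_r \Big) \, M_{\rm LL} \, ,
\label{single}
\eeq
with coefficients that are singular as $\eps \to 0$ and independent of the rapidities.
In terms of the second kind two Reggeons cross the gaps between two outgoing partons
$i < i'$, and one Reggeon crosses the others. These terms need only leading-order
ingredients. We take them from the shockwave formalism of Caron-Huot~\cite{CH}, which
has been tested against two-loop five-point amplitudes in
Refs.~\cite{CCHZZ,BCDG,ADFGMV}. The rules are as follows.

\begin{itemize}
\item[(a)] A pair of Reggeons with momenta $k$ and $q - k$, where $q = q_r$, has a wave
function $\Psi(k)$. It evolves across gap $r$ according to the BFKL equation,
\begin{align}
  \frac{\partial \Psi(k)}{\partial x_r} \, &= \, (C_A - D_r) \int [dk'] \, f(k,k') \,
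  \Psi(k') + \frac{C_A}{2\eps} \big( \xi_k + \xi_{q-k} \big) \Psi(k) \, ,
\label{bfkl} \\
  f(k,k') \, &= \, \frac{k^2}{k'^2 (k-k')^2} + \frac{(q-k)^2}{(q-k')^2 (k-k')^2}
  - \frac{q^2}{k'^2 (q-k')^2} \nonumber \\
  &= \, - 2 \, v(k', k-k') \cdot v(q-k', k'-k) \, .
\label{kernel}
\end{align}
A pair attached directly to line $a$ or $b$ has a constant wave function.

\item[(b)] A Reggeon of momentum $k$ that emits a gluon of momentum $p$ and
polarization $e$ acquires momentum $k + p$, with a factor $e \cdot v(k,p)$. For a pair,
one adds the emissions from its two members.

\item[(c)] In emitting the gluon, a single Reggeon of momentum $q$ can also turn into a
pair. The resulting wave function is $e \cdot v(q, k - q)$, plus the term with the two
Reggeons interchanged. The transition from two Reggeons to one is the same vertex, read
from the side of $b$.

\item[(d)] Wave functions $\Psi$ and $\Phi$, built from the two sides, are joined by
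the integral $\int [dk] \, \Psi(k) \Phi(k) / [k^2 (q-k)^2]$.
\end{itemize}
In (b), (c) and (d) we have left out couplings, numerical constants and invariant color
tensors. They do not depend on momenta or on $\eps$, and we will not need their values.

The connection between this limit and infrared factorization was developed by Del Duca,
Duhr, Gardi, Magnea and White~\cite{DDGMW,proc}, who obtained the infrared factor
predicted by the dipole formula at every multiplicity. Caron-Huot then found that this
prediction is incomplete already at NLL, starting at four loops~\cite{CH}. For
$2 \to 2$ scattering, Caron-Huot, Gardi, Reichel and Vernazza determined the missing NLL
poles to all orders~\cite{CGRV}, and the real NNLL terms have been computed through four
loops~\cite{CGV,FGMV,FGMMV}. With more legs, all-order results exist in planar
${\cal N} = 4$ super-Yang-Mills theory~\cite{planar}, where the dipole formula receives
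no corrections. The full-color calculations~\cite{CCHZZ,BCDG,ADFGMV} reach five legs and
two loops, where the corrections have not yet appeared.

Here we obtain the NLL poles for all $N$ and at all loop orders. The idea of evolving a
wave function in which one Reggeon is soft, and its solution for a single gap, are due
to Ref.~\cite{CGRV}. Three further problems arise for $N > 1$. The soft approximation
must be carried through the emission vertices, the Hamiltonians of different gaps do not
commute, and one must sum over the points where the pair begins and ends. We recall
infrared factorization in \sect{ir}, state and derive the result in \sect{poles}, and
draw its consequences in \sect{cons}.

\section{The infrared structure of multi-Regge amplitudes}
\label{ir}

A massless amplitude can be written as $M = Z H$, with $H$ finite as $\eps \to 0$. In
minimal subtraction one has~\cite{dipole}
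\beq
  Z \, = \, P \exp \bigg[ - \frac12 \int_0^{\mu^2} \frac{d\lambda^2}{\lambda^2} \,
  {\bf \Gamma} \big( \lambda, \alpha_s(\lambda^2,\eps) \big) \bigg] \, , \qquad
  {\bf \Gamma} \, = \, {\bf \Gamma}_{\rm dip} + \Delta \, ,
\label{Z}
\eeq
with lower scales ordered to the left. The correction $\Delta$ to the dipole formula
starts at three loops~\cite{ADG}. In multi-Regge kinematics the dipole term
is~\cite{DDGMW}
\beq
  {\bf \Gamma}_{\rm dip} \, = \, \frac{\widehat{\gamma}_K(\alpha_s)}{2}
  \bigg[ \sum_r Y_r \, \T_{t_r}^2 + \ii \pi \, \T_s^2 \bigg] + \Gamma_{\bf 1} \, ,
  \qquad \widehat{\gamma}_K = \frac{2 \alpha_s}{\pi} + \ord(\alpha_s^2) \, ,
\label{dip}
\eeq
where $\Gamma_{\bf 1}$ is a multiple of the identity that does not depend on the $Y_r$.
As in Refs.~\cite{DDGMW,CH,CGRV}, we adopt the counting in which the $\ell$-loop term
of $\Delta$ grows at most like $Y^{\ell-1}$, and we denote the sum of these terms by
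$\Delta_{\rm NLL}$. This counting is needed only to translate the poles of the amplitude
into a statement about $\Delta$.

It is convenient to remove the LL part of $Z$, defining
\beq
  \widehat{M} \, = \, \exp \bigg[ - \frac{1}{2\eps} \sum_r x_r \T_{t_r}^2 \bigg] M \, .
\label{red}
\eeq
By \eqn{LL}, the LL part of $\widehat{M}$ is
\beq
  H_{\rm LL} \, = \, A \, M^{(0)} \, , \qquad
  A \, = \, \exp \bigg[ C_A \sum_r x_r \, \frac{\xi_{q_r} - 1}{2\eps} \bigg] \, ,
\label{HLL}
\eeq
where $A$ is finite and carries no color. We now expand \eqn{Z} to first order in the
NLL terms, and use $\xi = (\mu^2/\lambda^2)^\eps$ as integration variable. Since
$D_r H_{\rm LL} = 0$, we find
\begin{align}
  \widehat{M}_{\rm NLL} \, = \, & \frac{1}{2\eps} \int_0^1 d\xi \,\,
  {\rm e}^{-(1-\xi) X/2\eps} \bigg[ \ii \alpha_s \T_s^2
  + \frac{\Delta_{\rm NLL}(\xi \alpha_s)}{\xi} \bigg] H_{\rm LL} \nonumber \\
  & + \Big( \alpha_s c'_0 + \alpha_s^2 \sum_r c'_r Y_r \Big) H_{\rm LL}
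  + \ord(\eps^0) \, .
\label{Zside}
\end{align}
The poles $c'_0$ and $c'_r$ are fixed by the dipole formula. They come from
$\Gamma_{\bf 1}$ at one loop, from $\widehat{\gamma}_K$ at two loops, and from the
running of the coupling. The $\ell$-loop term of $\Delta_{\rm NLL}$ first enters
\eqn{Zside} at $\ell$ loops, multiplied by $1/(2 \ell \eps)$. The poles of
$\widehat{M}_{\rm NLL}$ and the vector $\Delta_{\rm NLL} M^{(0)}$ thus determine each
other.

\section{Infrared poles from Reggeon evolution}
\label{poles}

To state the result we need the ratios of one-loop bubble integrals
\beq
  b_m \, = \, \frac{\Gamma(1-2\eps) \, \Gamma(1+\eps+m\eps) \, \Gamma(1-\eps-m\eps)}
  {\Gamma(1+\eps) \, \Gamma(1-\eps) \, \Gamma(1+m\eps) \, \Gamma(1-2\eps-m\eps)} \, ,
  \qquad \rho_m \, = \, \frac{1}{b_m} - 1 \, .
\label{rho}
\eeq
Place parton $r$ at the point $z_r = x_1 + \ldots + x_r$, with $z_0 = 0$, and let
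$D(\tau)$ be the step function equal to $D_r$ for $z_{r-1} < \tau < z_r$. Set $W_0 = 1$
and
\beq
  W_n \, = \, n! \int_{0 < \tau_0 < \ldots < \tau_{n-1} < z_N} \,
  \prod_{m=0}^{n-1} \Big[ D(\tau_m) + C_A \, \rho_m \Big] \, d\tau_m \, .
\label{W}
\eeq
The integrand is piecewise constant, so $W_n$ is a polynomial of degree $n$ in the
$x_r$. Writing $[\eps^j]$ for the coefficient of $\eps^j$, we define
\beq
  G(x) \, = \, \sum_{j=0}^\infty G_j \, , \qquad
  G_j \, = \, \frac{1}{2^j \, j!} \, \sum_{n=0}^{j} \binom{j+1}{n+1} \,
  (-X)^{j-n} \, [\eps^j] \, W_n \, .
\label{G}
\eeq
Our main result is that, for every $N$ and at every loop order,
\beq
  \widehat{M}_{\rm NLL} \, = \, \Big( \ii \alpha_s \, I \, \T_s^2
  + \alpha_s c'_0 + \alpha_s^2 \sum_r c'_r Y_r \Big) H_{\rm LL} + \ord(\eps^0) \, ,
\label{mainM}
\eeq
where
\beq
  I \, = \, \frac{1}{2\eps} \int_0^1 d\xi \,\, {\rm e}^{-(1-\xi) X/2\eps} \,
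  G(\xi x) \, .
\label{I}
\eeq
This has the form required by \eqn{Zside}, with
\beq
  \boxed{ \; \Delta_{\rm NLL} \, M^{(0)} \, = \, \ii \alpha_s \,
  \big[ G(x) - 1 \big] \, \T_s^2 \, M^{(0)} \, . \; }
\label{main}
\eeq
The term $G_j$ contributes at $j+1$ loops, and the dipole formula corresponds to $G = 1$.

The derivation has four steps, all carried out order by order in the $x_r$. By color
conservation, the Casimir operator of the Reggeon pair in gap $r$ can be moved to the
external legs, where it becomes $\T_{t_r}^2$. A ladder diagram is therefore a polynomial
in the $D_r$ acting on the color tensor of the same diagram without rungs, and we may
treat the $D_r$ as commuting variables.

\paragraph{Locating the poles.}
Use $\int [dk'] \, q^2/[k'^2 (q-k')^2] = - \xi_q/2\eps$ in \eqn{bfkl}, pass to the
reduced amplitude~(\ref{red}), and extract the factor $A$. A single Reggeon then does
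not evolve, while a pair evolves with the Hamiltonian
\beq
  \widehat{H}_r \Psi(k) \, = \, (C_A - D_r) \int [dk'] \, f(k,k')
  \big[ \Psi(k') - \Psi(k) \big]
  + D_r \, \frac{\xi_k + \xi_{q-k} - \xi_q - 1}{2\eps} \, \Psi(k) \, .
\label{Hhat}
\eeq
Emission vertices create singularities in $\Psi$ that are absent for $N = 1$, and we
must check that they produce no poles. We claim that at every stage $\Psi$ has the
following properties, for any $\delta > 0$ and uniformly as $\eps \to 0$.
\begin{itemize}
\item[(i)] Near $k = 0$ one has $\Psi = \varphi + \ord(|k|^{1-\delta})$. The soft part
$\varphi$ is a polynomial in $(\xi_k - 1)/2\eps$, with coefficients regular at
$\eps = 0$. The same holds near $k = q$, with $k$ replaced by $q - k$.
\item[(ii)] If $k_*$ is the sum of a non-empty proper subset of
$p_0, \ldots, p_{r-1}$, then $\Psi = \ord(|k - k_*|^{-1-\delta})$ near $k_*$.
\item[(iii)] Elsewhere $\Psi$ is smooth, and it is $\ord(|k|^\delta)$ at infinity.
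\end{itemize}
Each derivative lowers the exponents in these bounds by one. By genericity, the points
$k_*$ differ from $0$ and $q$.

The initial wave functions have these properties. This is evident for a constant. The
function $v(q, k-q)$ in rule (c) behaves as $1/|k-q|$ at $k = q$, which is a point of
type (ii) for the next gap. It vanishes at $k = 0$, and at $k = q + p$ it equals
$v(q,p)$. Its soft part is thus a constant, proportional to the Born vertex.

Emission from a pair preserves the properties. By rule (b), the new wave function is a
combination of
\beq
  e \cdot v(q-k, p) \, \Psi(k) \qquad {\rm and} \qquad
  e \cdot v(k-p, p) \, \Psi(k-p) \, .
\label{emis}
\eeq
The vertex is singular only where $\Psi$ has the logarithmic behavior (i), so the
products are of type (ii) there. As $k \to 0$, the second term in \eqn{emis} is
$\ord(|k|)$, because $v(-p,p) = 0$ and $\Psi$ is smooth at $-p$. The first has soft part
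$e \cdot v(q,p) \, \varphi$. The other soft point is treated symmetrically. An emission
therefore multiplies the soft part by the Born vertex.

Next consider \eqn{Hhat}. Its second term preserves the properties, and multiplies
$\varphi$ by $D_r (\xi_k - 1)/2\eps$. For the first term we use
$|v(k',k-k')| = |k|/(|k'| |k-k'|)$, so that \eqn{kernel} gives
\beq
  |f(k,k')| \, \leq \, \frac{2 \, |k| \, |q-k|}{|k'| \, |q-k'| \, |k-k'|^2} \, .
\eeq
The singularity at $k' = k$ is made integrable by the subtraction in \eqn{Hhat}. Those
at $k' = 0$, $q$ and $k_*$ are integrable, and $f$ decays as $|k'|^{-4}$. When $k$
approaches $k_*$ or infinity the integration costs at most a logarithm, which is
absorbed in $\delta$. For $k \to 0$ we write $f = f_s + f'$, where \eqn{kernel} gives
\beq
  f_s \, = \, \frac{2 \, k \cdot k'}{k'^2 (k-k')^2} \, , \qquad
  |f'| \, = \, \bigg| \frac{2 \, v(k',k-k') \cdot (q-k')}{(q-k')^2} \bigg|
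  \, \leq \, \frac{2 \, |k|}{|k'| \, |k-k'| \, |q-k'|} \, .
\eeq
The bound shows that $f'$ contributes $\ord(|k|^{1-\delta})$. The same is true of $f_s$
acting on the remainder $R = \Psi - \varphi$. For $|k'| < 2|k|$ this follows by scaling,
and the complementary region is bounded by a multiple of
$|k| \int_{|k'| > 2|k|} [dk'] \, |R(k') - R(k)|/|k'|^3 = \ord(|k|^{1-\delta})$.
Derivatives are estimated in the same way, differentiating at fixed $k' - k$ in a
neighborhood of $k' = k$ and at fixed $k'$ outside it. What is left is the action of
$f_s$ on $\varphi$, which is given by the bubble integral~\cite{CGRV}
\beq
  \int [dk'] \, f_s \, \xi_{k'}^m \, = \, - \frac{b_m}{2\eps} \, \xi_k^{m+1} \, .
\eeq
The new soft part is again a polynomial. Its coefficients are regular, because the
subtracted integral converges at $\eps = 0$. This proves the claim. Since $b_0 = 1$ and
$D_r + (C_A - D_r)(1 - b_m) = b_m (D_r + C_A \rho_m)$, the soft part evolves with the
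operator
\beq
  h_r \, \xi^m \, = \, \frac{1}{2\eps} \Big[ - D_r \, \xi^m
  + b_m \big( D_r + C_A \rho_m \big) \, \xi^{m+1} \Big] \, .
\label{h}
\eeq

It remains to close the pair at parton $i'$, using rule (d). If $i' = N$, then $\Phi$ is
constant. Otherwise it is the mirror image of the vertex (c). In that case it reduces to
the Born vertex at $k = 0$ and $k = q$, and has inverse-distance singularities at
$k = - p_{i'}$ and $k = q + p_{i'}$. By genericity, $\Psi$ is smooth at these last two
points. The integral is thus absolutely convergent, uniformly as $\eps \to 0$, once the
soft parts are subtracted in the discs $\xi_k < 1$ and $\xi_{q-k} < 1$. The subtracted
terms are evaluated with
$\int_{\xi_k < 1} [dk] \, \varphi/k^2 = - (b_{-1}/4\eps) \int_0^1 d\xi \, \varphi$.
A pair running from $i$ to $i'$ therefore contributes
\beq
  \alpha_s \, A \, J_{ii'} \, S_{ii'} + \ord(\eps^0) \, , \qquad
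  J_{ii'} \, = \, \frac{b_{-1}}{2\eps} \int_0^1 d\xi \,\,
  {\rm e}^{x_{i'} h_{i'}} \cdots {\rm e}^{x_{i+1} h_{i+1}} \, 1 \, .
\label{stretch}
\eeq
Here $S_{ii'}$ is the kinematic factor of the Born amplitude times a color tensor that
does not depend on $\eps$ or on the $x_r$. Since the remaining gaps carry one Reggeon,
\beq
  D_r \, S_{ii'} \, = \, 0 \qquad {\rm for} \quad r \leq i \quad {\rm or} \quad
  r > i' \, .
\label{outside}
\eeq

\paragraph{Evolving through several gaps.}
We evaluate $J = J_{0N}$. The other $J_{ii'}$ are the same quantity for a shorter list
of gaps. The first term of \eqn{h} is a multiple of the identity and exponentiates. The
second raises the power of $\xi$ by one, and $n$ ordered insertions of it produce
\eqn{W}. After integrating over $\xi$ we obtain
\beq
  J \, = \, {\rm e}^{-X/2\eps} \sum_{n=0}^\infty
  \frac{X^n \, u_n}{(2\eps)^{n+1} (n+1)!} \, , \qquad
  u_n \, = \, P_n \prod_{m=-1}^{n-1} b_m \, , \qquad P_n \, = \, \frac{W_n}{X^n} \, .
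\label{J}
\eeq
Dividing by $X$ is harmless, since we are proving identities between polynomials.

We call a sequence \emph{tame} if, for every $j$, its coefficient of $\eps^j$ is a
polynomial in $n$ of degree at most $j$. A tame sequence has a well-defined value at
$n = -1$, and products of tame sequences are tame. The main point is that $u_n$ is tame.
Expanding the Gamma functions in \eqn{rho} gives
\beq
  \ln (1 + \rho_m) \, = \, \sum_{w \geq 3} \frac{2 \zeta_w}{w} \, \eps^w
  \sum_{0 < 2l < w} \binom{w}{2l} \Big[ (m+1)^{2l} - 1 \Big] \, .
\label{logrho}
\eeq
Thus $\rho_m = \ord(\eps^3)$, the coefficient $[\eps^w] \rho_m$ is a polynomial in $m$
of degree at most $w - 1$, and
\beq
  \rho_{-2-m} = \rho_m \, , \qquad \rho_0 = \rho_{-2} = 0 \, .
\label{zeros}
\eeq
Summing \eqn{logrho} over $m$ shows that $\prod_{m=-1}^{n-1} b_m$ is tame, and that it
equals $1$ at $n = -1$.

To treat $P_n$, expand \eqn{W} in powers of $C_A$, and mark the points
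$\tau_1 < \ldots < \tau_\kappa$ at which a factor $C_A \rho$ is chosen. They cut
$(0,z_N)$ into $\kappa + 1$ intervals. Let $X_0, \ldots, X_\kappa$ be the integrals of
$D(\tau)$ over these intervals, so that $\sum_l X_l = X$. If interval $l$ contains $m_l$
unmarked points, their ordered integral is $X_l^{m_l}/m_l!$. Hence
\beq
  P_n \, = \, \sum_{\kappa \geq 0} \left( \frac{C_A}{X} \right)^{\!\kappa}
  n^{\underline{\kappa}} \int_{\tau_1 < \ldots < \tau_\kappa} \! d^\kappa \tau \,
  \bigg\langle \prod_{l=1}^{\kappa} \rho_{m_0 + \ldots + m_{l-1} + l - 1}
  \bigg\rangle_{\! n - \kappa} \, ,
\label{marked}
\eeq
where $n^{\underline{\kappa}} = n (n-1) \cdots (n - \kappa + 1)$. The bracket
$\langle \, \cdot \, \rangle_\nu$ is the sum over $m_0 + \ldots + m_\kappa = \nu$ with
the multinomial weight $\nu! \prod_l (X_l/X)^{m_l}/m_l!$. Differentiating the
multinomial theorem gives its moments,
\beq
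  \Big\langle \prod_l m_l^{\underline{a_l}} \Big\rangle_\nu \, = \,
  \nu^{\underline{a_0 + \ldots + a_\kappa}} \, \prod_l
  \left( \frac{X_l}{X} \right)^{a_l} .
\label{moments}
\eeq
At order $\eps^j$ only terms with $\kappa \leq j/3$ contribute to \eqn{marked}, and the
product of the $\rho$'s has degree at most $j - \kappa$ in the $m_l$. By \eqn{moments},
its average has degree at most $j - \kappa$ in $n$. The factor $n^{\underline{\kappa}}$
raises this bound to $j$, and makes the formula valid also for $0 \leq n < \kappa$. It
follows that $P_n$ and $u_n$ are tame, with $u_{-1} = P_{-1}$.

A polynomial $Q$ of degree at most $j$ has vanishing $(j+1)$-th finite difference, that
is,
\beq
  \sum_{n=0}^j (-1)^n \binom{j+1}{n+1} \, Q(n) \, = \, Q(-1) \, .
\label{diff}
\eeq
Applied to \eqn{G}, this identity gives a second expression for $G$,
\beq
  G_j \, = \, \frac{1}{j!} \left( - \frac{X}{2} \right)^{\! j} [\eps^j] \, P_{-1} \, .
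\label{G2}
\eeq
Applied to the coefficients of $\eps^0, \ldots, \eps^j$ in $u_n$, it shows that the part
of \eqn{J} of degree $j$ in the $x_r$ is
\beq
  \frac{(-X)^j}{(2\eps)^{j+1} (j+1)!} \sum_{n=0}^j (-1)^n \binom{j+1}{n+1} u_n
  \, = \, \frac{(-X)^j \, P_{-1}}{(2\eps)^{j+1} (j+1)!} + \ord(\eps^0) \, .
\label{Jj}
\eeq
On the other hand, the integral in \eqn{I} is a sum of Beta functions. Using \eqn{G2},
its part of degree $j$ is
\beq
  \sum_{l=0}^j \frac{l! \, (-X)^{j-l} \, G_l}{(2\eps)^{j-l+1} (j+1)!} \, = \,
  \frac{(-X)^j}{(2\eps)^{j+1} (j+1)!} \, \sum_{l=0}^j \eps^l \, [\eps^l] \, P_{-1} \, ,
\eeq
which is exactly the pole part of \eqn{Jj}. We conclude that $J = I + \ord(\eps^0)$.

\paragraph{Moving the endpoints.}
We next show that $G$ is unchanged when gaps with $D_r = 0$ are added at either end.
Such gaps do not alter $X$, so they can affect \eqn{marked} only if they contain a
marked point. If the first marked point lies in an initial gap of this kind, then
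$X_0 = 0$. This forces $m_0 = 0$, and the term contains the factor $\rho_0 = 0$. If the
last marked point lies in a final gap of this kind, then $X_\kappa = 0$ and
$m_\kappa = 0$. The term is then $\rho_{n-1}$ times a quantity that is polynomial in $n$
at each order in $\eps$, and it vanishes at $n = -1$ because $\rho_{-2} = 0$.

Hence $P_{-1}$, $G$ and $I$ are unchanged. Together with \eqn{outside}, this gives
\beq
  J_{ii'} \, S_{ii'} \, = \, I \, S_{ii'} + \ord(\eps^0) \, ,
\eeq
with the \emph{same} operator $I$, built from all $N$ gaps, for every $i < i'$. The same
argument gives $G = 1$ when all the $D_r$ vanish, so that $I M^{(0)} = M^{(0)}/2\eps$.

\paragraph{Summing the exchanges.}
Let $S = \sum_{i<i'} S_{ii'}$. Adding the single-Reggeon term~(\ref{single}), we have
shown that
\beq
  \widehat{M}_{\rm NLL} \, = \, \alpha_s \, A \, I \, S
  + \Big( \alpha_s c_0 + \alpha_s^2 \sum_r c_r Y_r \Big) H_{\rm LL}
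  + \ord(\eps^0) \, .
\eeq
The vector $S$ can be read off at one loop, where $I = 1/2\eps$ and the poles are given
by \eqn{Zside} with $\Delta = 0$. The comparison yields $S = \ii \, \T_s^2 M^{(0)}$, up
to a multiple of $M^{(0)}$, which only shifts $c_0$. The remaining terms in parentheses
involve one and two loops only. The dipole formula is exact at those orders, and
$G_1 = 0$, so their poles must be $c'_0$ and $c'_r$. This proves \eqn{mainM}, and with
it \eqn{main}.

In deriving \eqn{mainM} we used infrared factorization only through two loops. At all
higher orders, the agreement of the multiple poles with \eqn{Zside} is a consequence of
Reggeon evolution, and a check on the calculation.

\section{Multi-Regge constraints on multi-parton correlations}
\label{cons}

For $N = 1$, \eqn{W} gives $P_{n+1} = (1 + C_A \rho_n/D_1) P_n$. Setting $n = -1$, we
find
\beq
  P_{-1} \, = \, \bigg[ 1 - \frac{C_A}{C_A - \T_t^2}
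  \bigg( \frac{\Gamma^3(1-\eps) \Gamma(1+\eps)}{\Gamma(1-2\eps)} - 1 \bigg)
  \bigg]^{-1} ,
\label{N1}
\eeq
and \eqn{G2} becomes the all-order formula of Ref.~\cite{CGRV}. For general $N$ the
coefficients are best written in terms of
\beq
  U(\tau) = \int_0^\tau d\tau' \, D(\tau') \, , \qquad V(\tau) = X - U(\tau) \, .
\eeq
With $\sigma = m(m+2)$, \eqn{logrho} reads
\beq
  \rho_m = 2 \zeta_3 \sigma \eps^3 + 3 \zeta_4 \sigma \eps^4
  + \zeta_5 (2 \sigma^2 + 8 \sigma) \eps^5
  + \big[ \zeta_6 (5 \sigma^2 + 15 \sigma) + 2 \zeta_3^2 \sigma^2 \big] \eps^6
  + \ord(\eps^7) \, .
\eeq
Let $\sigma_l = m_l (m_l + 2)$ and $\pi_l = X_l/X$. For one marked point, \eqn{moments}
gives $\langle \sigma_0 \rangle_{-2} = - 6 \pi_0 \pi_1$ and
$\langle \sigma_0^2 \rangle_{-2} = 120 \pi_0^2 \pi_1^2 - 18 \pi_0 \pi_1$. For two, it
gives $\langle \sigma_0 \sigma_2 \rangle_{-3} = \pi_0 \pi_2 \,
[ 360 \pi_0 \pi_2 - 180 (\pi_0 + \pi_2) + 108 ]$. Inserting these in
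\eqns{marked}{G2}, we find $G_1 = G_2 = 0$ and, from four to seven loops,
\begin{align}
  G_3 \, = \, & - \frac{\zeta_3}{4} \, C_A \int d\tau \, U V \, , \qquad \qquad
  G_4 \, = \, \frac{3 \zeta_4}{64} \, C_A X \int d\tau \, U V \, , \nonumber \\
  G_5 \, = \, & \, \zeta_5 \, C_A \int d\tau \, U V
  \bigg( \frac{U V}{16} - \frac{7 X^2}{320} \bigg) \, , \label{explicit} \\
  G_6 \, = \, & \, C_A X \int d\tau \, U V \bigg[
  \zeta_6 \bigg( \frac{X^2}{256} - \frac{5 \, U V}{384} \bigg)
  + \zeta_3^2 \bigg( \frac{X^2}{1280} - \frac{U V}{192} \bigg) \bigg] \nonumber \\
  & + \, \zeta_3^2 \, C_A^2 \int_{\tau < \tau'} d\tau \, d\tau' \, U V'
  \bigg[ \frac{U V'}{16} - \frac{X (U + V')}{32} + \frac{3 X^2}{160} \bigg] \, .
  \nonumber
\end{align}
The integrals run over $(0,z_N)$, and $V' = V(\tau')$. These expressions are symmetric
under reversal of the rapidity axis, although we evolved from one end only. The symmetry
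holds at all orders: at $n = -1$, reversal maps each index $m$ of $\rho_m$ in
\eqn{marked} to $-2-m$, and \eqn{zeros} applies. For five partons, for example, the
first NLL correction to the dipole formula is given by
\beq
  G_3 \, = \, - \frac{\zeta_3}{24} \, C_A \Big[ x_1^3 \, D_1^2
  + 3 \, x_1 x_2 (x_1 + x_2) \, D_1 D_2 + x_2^3 \, D_2^2 \Big] \, .
\eeq

Regge limits are a standard input in reconstructing $\Delta$ in general
kinematics~\cite{boot,boot2}. At four loops the general form of $\Delta$ allows a
function that correlates five partons~\cite{BN}, which $2 \to 2$ scattering cannot
probe. To see what \eqn{main} says about it, write
$\int d\tau \, U V = \int_{\tau<\tau'} d\tau \, d\tau' \, (\tau' - \tau) D(\tau)
D(\tau')$. For any color operator $O$ one has
$D_r \, O M^{(0)} = [\T_{t_r}^2, O] M^{(0)}$. Color conservation lets us represent the
Casimir operator at $\tau$ by $(\T_a + \sum_{z_i < \tau} \T_i)^2$, and the one at
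$\tau'$ by $(\T_b + \sum_{z_{i'} > \tau'} \T_{i'})^2$. Only the terms $\T_a \cdot \T_i$
and $\T_b \cdot \T_{i'}$ survive in the double commutator with $\T_s^2$. The integral of
$\tau' - \tau$ over $z_i < \tau < \tau' < z_{i'}$ is $(z_{i'} - z_i)^3/6$, so the
four-loop term of \eqn{main} is
\beq
  - \ii \pi \left( \frac{\alpha_s}{\pi} \right)^{\!4} \frac{\zeta_3 \, C_A}{24}
  \sum_{0 \leq i < i' \leq N} (y_i - y_{i'})^3 \,
  \Big[ (\T_a + \T_i)^2 , \big[ (\T_b + \T_{i'})^2 , \T_s^2 \big] \Big] \, M^{(0)} \, .
\label{four}
\eeq
This is the correction found in Ref.~\cite{CH}, summed over the quadruples
$(a,b,i,i')$. Each term depends on one conformal cross ratio, since
$2 (y_i - y_{i'}) = \ln | s_{bi} s_{ai'}/(s_{ai} s_{bi'}) |$. No five-parton term is
needed at this order and accuracy, at any multiplicity. This agrees with the argument of
Ref.~\cite{Vlad} against such a term at four loops.

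Higher orders behave differently: for every $\ell \geq 4$, the $\ell$-loop anomalous
dimension contains terms that correlate at least $\ell$ partons. To show this, set
$j = \ell - 1$, choose central gluons $r_1 < \ldots < r_{j-1}$, and differentiate $G_j$
once with respect to each of their positions. With $\delta_r = D_r - D_{r+1}$ we have
\beq
  \frac{\partial U(\tau)}{\partial z_r} = \delta_r \, \theta(\tau - z_r) \, , \qquad
  \frac{\partial V(\tau)}{\partial z_r} = \delta_r \, \theta(z_r - \tau) \, ,
\eeq
and mixed second derivatives of $U$ and $V$ vanish. The term of $G_j$ with $\kappa$
marked points is the integral of a polynomial of degree $j - \kappa$ in the $U(\tau_l)$
and $V(\tau_l)$. Only $\kappa = 1$ therefore survives the $j - 1$ derivatives. By the
argument used to move the endpoints, its integrand vanishes at $U = 0$ and at $V = 0$,
so it can be written as $C_A \sum_{c=1}^{j-2} F_c \, U^c V^{j-1-c}$. It follows that
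\beq
  \frac{\partial^{j-1} G_j}{\partial z_{r_1} \cdots \partial z_{r_{j-1}}} \, = \,
  C_A \, \delta_{r_1} \cdots \delta_{r_{j-1}} \sum_{c=1}^{j-2} c! \, (j-1-c)! \,
  F_c \, \big( z_{r_{c+1}} - z_{r_c} \big) \, .
\label{mixed}
\eeq
\Eqn{moments} gives $\langle \rho_{m_0} \rangle_{-2} = - 2 \rho_1 U/X + \ord(U^2)$, and
hence
\beq
  F_1 \, = \, \frac{2}{j!} \left( - \frac12 \right)^{\! j} [\eps^j] \, \rho_1 \, .
\eeq
This is non-zero for all $j \geq 3$, because every coefficient in \eqn{logrho} is
positive at $m = 1$.

We must also check that the color factor in \eqn{mixed} does not annihilate
$\T_s^2 M^{(0)}$. Take $N \geq j$ odd, and project gaps $1, 3, \ldots, N$ on the
singlet. The even gaps are then in the adjoint, and every $\delta_r$ equals $\pm C_A$.
The tensor $\T_a \cdot \T_b \, M^{(0)}$ has two gluons crossing each gap, and the
singlet projectors cut it into a product. The factors are the Casimirs of $a$ and $b$,
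and the adjoint traces ${\rm tr} (T^{c_r} T^{c_{r+1}}) = C_A \delta^{c_r c_{r+1}}$ for
odd $r < N$. None of them vanishes.

Now recall that $\Delta$ is a sum of terms, each involving the directions and colors of
a subset of partons. A term that omits one of the chosen gluons is annihilated by the
mixed finite difference in their rapidities, whereas by \eqn{mixed} the NLL result is
not. Moreover, \eqn{main} is imaginary relative to the Born amplitude. The phases of the
invariants cancel in every cross ratio that involves at most one incoming parton. Such
terms take their real Euclidean values (see Ref.~\cite{boot}), so the factor $\ii \pi$
requires both $a$ and $b$. Some term must therefore involve $a$, $b$ and all $\ell - 2$
chosen gluons, as claimed. In particular, five-parton correlations are present at five
loops, and no sum over subsets of bounded size gives the soft anomalous dimension to all
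orders. For comparison, non-abelian exponentiation~\cite{GSW} allows at most $\ell + 1$
partons at $\ell$ loops.

We turn finally to the convergence of the series, which for $N = 1$ defines an entire
function~\cite{CGRV}. Fix the eigenvalues of the $D_r$. For $j \geq 3$ and
$0 \leq m < j$, \eqn{rho} shows that $|\rho_m|$ is bounded on the circle
$|\eps| = 1/(4j)$ by a constant $\bar\rho$ independent of $j$ and $m$. On that circle
$|W_n| \leq \omega^n$, with $\omega = \sum_r |x_r| (|D_r| + C_A \bar\rho)$. Cauchy's
inequality applied to \eqn{G} then gives $|G_j| \leq 2 \, (4 {\rm e} \omega)^j$, so the
series converges for small $x_r$.

It can be summed when $X = 0$, that is, for color components whose LL anomalous
dimension equals that of the Born amplitude. In \eqn{G2} only terms with $j$ inverse
powers of $X$ then survive. By \eqn{moments}, they come from the terms $\eps^w m^{w-1}$
of \eqn{logrho}, which amounts to the replacement $\rho_m \to 2 \eps \chi(m \eps)$, with
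\beq
  \chi(\gamma) \, = \, \sum_{l \geq 1} \zeta_{2l+1} \, \gamma^{2l} \, = \,
  \psi(1) - \tfrac12 \psi(1+\gamma) - \tfrac12 \psi(1-\gamma) \, .
\eeq
In these terms the average replaces the index of the $l$-th factor in \eqn{marked} by
$U(\tau_l)/X$. The falling factorials combine into $n^{\underline{j}}$, which is
$(-1)^j j!$ at $n = -1$. The ordered integrals then exponentiate, giving
\beq
  G \, \Big|_{X = 0} \, = \, \exp \bigg[ C_A \int_0^{z_N} d\tau \,\,
  \chi \Big( \tfrac12 U(\tau) \Big) \bigg] \, .
\label{deg}
\eeq
For $N = 1$ this is just $G = 1$, but with more gaps $U$ need not vanish. Take the
six-gluon amplitude in $SU(N_c)$, with the representations $({\bf 1},{\bf 8},{\bf 27})$
in the three gaps, so that $(D_1,D_2,D_3) = (-N_c, 0, N_c+2)$. This component of
$\T_s^2 M^{(0)}$ is non-zero: after the singlet projection, its color factor is
proportional to the square of the one-rung operator $\T_{t_3}^2/2 - C_A$, which equals
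$1$ on the ${\bf 27}$. For $(N_c+2) Y_3 = N_c Y_1$, \eqn{deg} gives
\beq
  G \, = \, \bigg[ {\rm e}^{-2 \gamma_E \gamma} \,
  \frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)} \bigg]^{\frac{2 N_c + 2}{N_c + 2}}
  \exp \Big[ N_c \, x_2 \, \chi(\gamma) \Big] \, , \qquad
  \gamma \, = \, \frac{\alpha_s N_c}{2\pi} \, Y_1 \, .
\eeq
This diverges as $\gamma \to 1$. The infinite radius of convergence found for four
partons thus does not extend to general multiplicity.

Our results fix the action of $\Delta_{\rm NLL}$ on the Born amplitude, which is all
that enters the NLL poles at leading power. \Eqn{four} suggests that the full operator
is obtained by reading each $D_r$ in \eqn{main} as a commutator with $\T_{t_r}^2$.
Similar nested commutators govern the leading poles in the spacelike collinear
limit~\cite{BGGP}. We have not proved this extension. It would require the same analysis
for hard exchanges in representations other than the adjoint, and it would be needed to
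carry the calculation to NNLL accuracy.

\begin{thebibliography}{99}

\bibitem{BFKL}
E.~A.~Kuraev, L.~N.~Lipatov and V.~S.~Fadin, Sov.\ Phys.\ JETP {\bf 44} (1976) 443 and
{\bf 45} (1977) 199; I.~I.~Balitsky and L.~N.~Lipatov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 28}
(1978) 822.

\bibitem{FFKR}
V.~S.~Fadin, R.~Fiore, M.~G.~Kozlov and A.~V.~Reznichenko, Phys.\ Lett.\ B {\bf 639}
(2006) 74, hep-ph/0602006.

\bibitem{CH}
S.~Caron-Huot, JHEP {\bf 05} (2015) 093, arXiv:1309.6521.

\bibitem{CCHZZ}
S.~Caron-Huot, D.~Chicherin, J.~Henn, Y.~Zhang and S.~Zoia, JHEP {\bf 10} (2020) 188,
arXiv:2003.03120.

\bibitem{BCDG}
F.~Buccioni, F.~Caola, F.~Devoto and G.~Gambuti, arXiv:2411.14050.

\bibitem{ADFGMV}
S.~Abreu, G.~De Laurentis, G.~Falcioni, E.~Gardi, C.~Milloy and L.~Vernazza, JHEP
{\bf 04} (2025) 161, arXiv:2412.20578.

\bibitem{DDGMW}
V.~Del Duca, C.~Duhr, E.~Gardi, L.~Magnea and C.~D.~White, JHEP {\bf 12} (2011) 021,
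arXiv:1109.3581.

\bibitem{proc}
L.~Magnea, V.~Del Duca, C.~Duhr, E.~Gardi and C.~D.~White, arXiv:1210.6786.

\bibitem{CGRV}
S.~Caron-Huot, E.~Gardi, J.~Reichel and L.~Vernazza, JHEP {\bf 03} (2018) 098,
arXiv:1711.04850.

\bibitem{CGV}
S.~Caron-Huot, E.~Gardi and L.~Vernazza, JHEP {\bf 06} (2017) 016, arXiv:1701.05241.

\bibitem{FGMV}
G.~Falcioni, E.~Gardi, C.~Milloy and L.~Vernazza, arXiv:2012.00613.

\bibitem{FGMMV}
G.~Falcioni, E.~Gardi, N.~Maher, C.~Milloy and L.~Vernazza, JHEP {\bf 03} (2022) 053,
arXiv:2111.10664.

\bibitem{planar}
V.~Del Duca {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 124} (2020) 161602, arXiv:1912.00188.

\bibitem{dipole}
E.~Gardi and L.~Magnea, JHEP {\bf 03} (2009) 079, arXiv:0901.1091; T.~Becher and
M.~Neubert, Phys.\ Rev.\ Lett.\ {\bf 102} (2009) 162001, arXiv:0901.0722.

\bibitem{ADG}
{\O}.~Almelid, C.~Duhr and E.~Gardi, Phys.\ Rev.\ Lett.\ {\bf 117} (2016) 172002,
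arXiv:1507.00047.

\bibitem{boot}
{\O}.~Almelid, C.~Duhr, E.~Gardi, A.~McLeod and C.~D.~White, JHEP {\bf 09} (2017) 073,
arXiv:1706.10162.

\bibitem{boot2}
E.~Gardi, L.~Lippstreu, A.~J.~McLeod, L.~Walsh, Z.~Zhu and E.~Zunino, arXiv:2611.31168.

\bibitem{BN}
T.~Becher and M.~Neubert, JHEP {\bf 01} (2020) 025, arXiv:1908.11379.

\bibitem{Vlad}
A.~Vladimirov, JHEP {\bf 04} (2018) 045, arXiv:1707.07606.

\bibitem{GSW}
E.~Gardi, J.~M.~Smillie and C.~D.~White, JHEP {\bf 06} (2013) 088, arXiv:1304.7040.

\bibitem{BGGP}
D.~Barcaro, A.~Gao, J.~R.~Gaunt and A.~Pathak, arXiv:2607.14259.

\end{thebibliography}

\end{document}
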